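# Four Players Suffice: Non-Transferable Utility Games without Stable Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

The stable set of von Neumann and Morgenstern is the oldest solution concept for coalitional games, and its existence is the oldest question about them. In the classical model of Non-Transferable Utility (NTU), with convex and superadditive consequences, Stearns showed in the 1960s that a stable set always exists with three players and may fail to exist with seven.

In this paper, that gap is closed: a convex, superadditive, constant-sum game with four players and no stable set is exhibited. With five players, the failure is shown to be robust. It occurs on an open set of games, including smooth and non-levelled ones, and it extends to approximate stable sets. Finally, transferable utility games subject to mixed-integer linear constraints are considered. A coalition structure alone destroys existence with six players, and with integer payoffs deciding existence is **NEXP**-complete already for four players.

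## 1. Introduction

A coalitional game describes what each group of agents can secure on its own, and a *solution concept* selects the payoff distributions that can be expected to last. The first such concept was proposed by von Neumann and Morgenstern (1944). Say that one distribution *dominates* another if some coalition can enforce its part of the former and all its members prefer it to the latter. A *stable set* is a set of distributions that do not dominate each other and that together dominate all the remaining ones.

Whether stable sets exist has been studied for both main kinds of games. With *transferable utility* (TU), every game with at most four players has one (Bondareva, Kulakovskaya, & Naumova, 1979), while Lucas (1968, 1969) found a ten-player game with none. Games *without transferable utility* (NTU) were introduced by Aumann and Peleg (1960) in order to extend the theory of stable sets. In their model, three-player constant-sum games have stable sets (Peleg, 1963), and so do all three-player games (Stearns, 1964). Stearns (1965) then gave a seven-player counterexample. To the best of our knowledge, the cases of four, five, and six players have remained open since.

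### 1.1 Stable Sets under Constraints on Payoff Distributions

Greco, Malizia, Palopoli, and Scarcello (2010) specify NTU games by imposing mixed-integer linear constraints on a TU game. They show that constraints can empty a solution concept that is never empty in the TU setting, and they determine the complexity of the resulting existence problems for the core and the bargaining set. Stable sets are not treated there. With integer variables, these are easily destroyed.

**Example 1.1.** Three agents divide three indivisible coins by majority vote. A division dominates another if it gives more to two agents. The division $(1,1,1)$ is undominated, and it dominates exactly the divisions where one agent takes everything. The other six divisions form two separate Condorcet cycles. In one of them, $(2,1,0)$ dominates $(1,0,2)$, which dominates $(0,2,1)$, which dominates $(2,1,0)$. A stable set would have to contain every second element of a cycle of length three, so none exists. ◁

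This familiar argument depends on the lack of convexity. If lotteries are allowed, the outcomes lying between the vertices of the cycle become available, and by Stearns's theorem a stable set reappears. The difficulty of the classical problem is to neutralize these intermediate outcomes with few additional players.

### 1.2 Contribution and Organization

We show that one additional player is enough. In more detail:

▶ We construct a four-player constant-sum game in the model of Aumann and Peleg that has no stable set (Theorem 3.1). Hence, existence is guaranteed in that model exactly when there are at most three players.

▶ We construct a five-player game such that no nearby game has even an approximate stable set (Theorem 3.4). Thus, smoothness and non-levelness do not restore existence.

▶ We show that a six-player TU game with a coalition structure may have no stable set (Theorem 3.6).

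▶ We prove that the existence problem is **NEXP**-complete for constrained games with integer payoffs, even with four players (Theorems 4.1 and 4.2).

The general plan of our counterexamples is due to Lucas (1969): undominated outcomes are forced into every stable set, and they remove enough other outcomes to expose an odd cycle. The new ingredients are the configurations that carry out this plan with so few players, and a way of isolating the vertices of a convex set that survives perturbations.

Section 2 recalls the notions we need. Section 3 presents the counterexamples, and Section 4 the complexity analysis. Section 5 discusses what remains unsettled.

## 2. Coalitional Games

An *NTU game* is a pair $\mathcal G=\langle N,V\rangle$, where $N$ is a finite set of players and $V(S)\subseteq\mathbb R^S$ is the set of consequences of each non-empty coalition $S\subseteq N$. We write $x_S$ for the restriction of $x$ to $S$, $x(S)$ for $\sum_{i\in S}x_i$, and $\mathbf 1$ for the all-ones vector. A vector $x\in V(N)$ is an *imputation* if no $y\in V(N)$ is larger in every coordinate, and $x_i\ge\max V(\{i\})$ for each $i$, with $\max\varnothing=-\infty$. The set of imputations is $X(\mathcal G)$.

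### 2.1 Classes of Games

For a finite set $A\subseteq\mathbb R^S$, let $\mathrm{cch}(A)$ be the set of vectors that are coordinatewise at most some convex combination of $A$.

A game is *regular* if the following conditions hold:

1. Each $V(S)$ is non-empty, closed, convex, bounded above, and *comprehensive*, i.e., closed under lowering coordinates.
2. The game is *superadditive*, i.e., $V(S)\times V(T)\subseteq V(S\cup T)$ for disjoint $S$ and $T$.

It is *polyhedral* if each $V(S)$ has the form $\mathrm{cch}(A)$. It is *constant-sum* if $V(N)=\mathrm{cch}(A)$ for a set $A$ on which $x(N)$ is constant. Regular polyhedral games belong to the model of Aumann and Peleg (1960).

A *TU game* is a pair $\langle N,v\rangle$ with $v:2^N\to\mathbb R$. Given a system $\mathtt{LC}$ of mixed-integer linear (in)equalities, the *constrained game* of Greco et al. (2010) is the NTU game in which $V(S)$ consists of the vectors $x\in\mathbb R^S$ that satisfy $x(S)\le v(S)$ and extend to a solution of $\mathtt{LC}$. Note that, for an imputation $x$, we have $x_S\in V(S)$ if and only if $x(S)\le v(S)$.

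### 2.2 Stable Sets

A vector $x$ is *effective* for $S$ if $x_S\in V(S)$. It *dominates* $y$ *via* $S$ if it is effective for $S$ and $x_i>y_i$ for each $i\in S$.

**Definition 2.1.** A set $W\subseteq X(\mathcal G)$ is a *stable set* if no element of $W$ dominates an element of $W$, and each element of $X(\mathcal G)\setminus W$ is dominated by some element of $W$. □

Equivalently, $W$ consists of exactly those imputations that no element of $W$ dominates.

### 2.3 Basic Properties

The following result is used only to conclude that our bound on the number of players is optimal.

**Proposition 2.2** (Stearns, 1964). *Every regular polyhedral game with at most three players has a stable set.*

Let $\mathcal T$ be a family of coalitions with non-negative weights $w$. The worth function *generated* by $\mathcal T$ assigns to $S$ the largest total weight of pairwise disjoint members of $\mathcal T$ contained in $S$. It is clearly superadditive.

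**Lemma 2.3.** *Let $x$ and $y$ be non-negative imputations of a constrained game whose worth function is generated by $\mathcal T$. Then, $x$ dominates $y$ if and only if there is $T\in\mathcal T$ with $x(T)\le w(T)$ and $x_i>y_i$ for each $i\in T$.*

*Proof.* The "if" part follows from $w(T)\le v(T)$. If $x$ dominates $y$ via $S$, then $0<x(S)\le v(S)$. So $v(S)=\sum_h w(T_h)$ for a non-empty family of disjoint members $T_h\subseteq S$ of $\mathcal T$. Since $\sum_h x(T_h)\le x(S)$, some $T_h$ satisfies $x(T_h)\le w(T_h)$. □

## 3. Games without Stable Sets

Throughout this section, $i$ ranges over $\{1,2,3\}$, and $i+1$ and $i+2$ are computed cyclically in this set.

### 3.1 Four Players

We let players 1, 2, and 3 form a Condorcet cycle. Player 4 takes no part in the cycle, but she lets each pair of the others block the intermediate outcomes.

**Theorem 3.1.** *There is a regular, polyhedral, constant-sum game with four players that has no stable set.*

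*Proof.* Let $N=\{1,2,3,4\}$, and consider the vectors

$$
\begin{array}{lll}
r^1=(4,3,2,0), & r^2=(2,4,3,0), & r^3=(3,2,4,0),\\[2pt]
q^1=(4,0,3,2), & q^2=(3,4,0,2), & q^3=(0,3,4,2).
\end{array}
$$

Declare $r^i$ *available* to the supersets of $\{i,i+1\}$, and $q^{i+1}$ available to the supersets of $\{i,i+1,4\}$. The zero vector is available to every coalition. Define

$$V(S)=\mathrm{cch}\{g_S\mid g \text{ is available to } S\}.$$

In particular:

- $V(S)$ is the non-positive orthant if $S$ contains at most one of the players 1, 2, 3.
- $V(\{i,i+1\})$ is given by $x_i\le4$ and $x_{i+1}\le3$.
- $V(\{i,i+1,4\})$ consists of the vectors with $(x_i,x_{i+1},x_4)\le(3+\lambda,\,4-\lambda,\,2-2\lambda)$ for some $\lambda\in[0,1]$.

Of any two disjoint coalitions, one has the non-positive orthant as its set of consequences. Since available vectors are non-negative and remain available to supersets, the game is superadditive. It is constant-sum, because each of the six vectors sums to 9. For the same reason, all six are imputations. Moreover, every imputation $x$ satisfies

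$$x\ge0,\qquad x_1,x_2,x_3\le4,\qquad x_4\le2,\qquad x(N)\le9. \tag{1}$$

Assume that $W$ is a stable set.

*Step 1: each $q^i$ belongs to $W$.* By (1), players $i$ and 4 cannot get more than they do at $q^i$. So a dominating coalition is contained in $\{i+1,i+2\}$. Singletons cannot dominate, and the pair cannot give player $i+2$ more than $3=q^i_{i+2}$. Thus, $q^i$ is undominated.

Since $q^{i+1}$ is effective for $\{i,i+1,4\}$, where it pays $(3,4,2)$, we get for each $x\in W$ and each $i$:

$$x_4<2\quad\Longrightarrow\quad x_i\ge3\ \text{ or }\ x_{i+1}=4. \tag{2}$$

*Step 2: no $x\in W$ satisfies $x_i>3$, $x_{i+1}>2$, and $x_{i+2}>2$.* For such a vector, (1) gives $x_4<2$ and $x_{i+2}<4$. Then (2), applied at index $i+1$, yields $x_{i+1}\ge3$. By $x(N)\le 9$, it follows that $x_{i+2}<3$ and $x_i<4$. This contradicts (2) at index $i+2$.

*Step 3: the cycle.* Define

$$E_i=\{x\in W\mid x_i>3,\ \ 2<x_{i+1}\le3\}.$$

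Each $x\in E_i$ is effective for $\{i,i+1\}$, and it satisfies $x_{i+2}\le2$ by Step 2. Hence, any element of $E_{i+1}$ would dominate any element of $E_i$ via $\{i+1,i+2\}$. So $E_i$ and $E_{i+1}$ are not both non-empty.

We now show that they are not both empty. If $r^i\in W$, then $r^i\in E_i$. Otherwise, some $z\in W$ dominates $r^i$ via a coalition $S$. We have $i\notin S$ because $r^i_i=4$, and $V(S)$ is not the non-positive orthant. Hence $\{i+1,i+2\}\subseteq S$, so that $z_{i+1}>3$ and $z_{i+2}>2$.

Suppose that $4\in S$. Then $z_4>0$ and $(z_{i+1},z_4)\le(3+\lambda,2-2\lambda)$ for some $\lambda\in[0,1]$. This forces $0<\lambda<1$, and therefore $z_4<2$ and $z_{i+1}<4$. By (2) we get $z_i\ge3$, which contradicts Step 2 at index $i+1$. So $S=\{i+1,i+2\}$. Effectiveness gives $z_{i+2}\le3$, and thus $z\in E_{i+1}$.

We have shown that, for each $i$, exactly one of $E_i$ and $E_{i+1}$ is empty. This is impossible on a cycle of length three. □

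The proof uses only two facts about the set of outcomes: it contains the six vectors, and it satisfies (1). Thus, the theorem is unaffected if outcomes are required to be strongly Pareto optimal, or to lie in the convex hull of the six vectors, or merely to be feasible and individually rational.

**Corollary 3.2.** *All regular polyhedral games with $n$ players have a stable set if and only if $n\le3$. The same holds for constant-sum such games.*

*Proof.* For $n\le3$, apply Proposition 2.2. For $n\geq 4$, add $n-4$ players to the above game, and let each of them contribute a factor $(-\infty,0]$ to the consequences of every coalition containing her. They get 0 in every imputation, so they belong to no dominating coalition, and the proof above applies unchanged. □

### 3.2 A Robust Counterexample

The game of Theorem 3.1 relies on exact ties and on boundaries parallel to the axes. Much of NTU theory excludes such boundaries. One might therefore hope that existence returns for well-behaved games, or at least in an approximate form. We show that it does not.

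**Definition 3.3.** Let $\varepsilon>0$. A game $\langle N,V'\rangle$ is *$\varepsilon$-close* to $\langle N,V\rangle$ if each $V'(S)$ is closed and

$$V(S)-\varepsilon\mathbf 1\subseteq V'(S)\subseteq V(S)+\varepsilon\mathbf 1.$$

A set $W$ of imputations of a game is *$\varepsilon$-stable* if:

1. there are no $x,y\in W$ and $S$ such that $x$ is effective for $S$ and $x_j>y_j+\varepsilon$ for each $j\in S$; and
2. for each imputation $y$, there are $x\in W$ and $S$ such that $x$ is effective for $S$ and $x_S\ge y_S-\varepsilon\mathbf 1$. □

Every stable set is $\varepsilon$-stable: in condition 2, take $x=y$ and $S=N$ when $y\in W$.

**Theorem 3.4.** *There are a regular polyhedral game $\mathcal G$ with five players and a number $\varepsilon>0$ such that no game $\varepsilon$-close to $\mathcal G$ has an $\varepsilon$-stable set.*

*Proof.* Let $N=\{1,\dots,5\}$, $K=10^8$, $\varepsilon=1/200$, and $\delta=2\varepsilon$. We use eight *test vectors*:

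| | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $r^1$ | 100 | 70 | 0 | 2 | 2 |
| $r^2$ | 0 | 100 | 70 | 2 | 2 |
| $r^3$ | 70 | 0 | 100 | 2 | 2 |
| $q^1$ | 202 | 65 | 95 | $-K$ | 2 |
| $q^2$ | 95 | 202 | 65 | $-K$ | 2 |
| $q^3$ | 65 | 95 | 202 | 2 | $-K$ |
| $p^4$ | 200 | 200 | $-K$ | 0 | 2 |
| $p^5$ | $-K$ | 200 | 200 | 2 | 0 |

The vectors $r^i$ form the cycle, and the vectors $q^i$ block the outcomes between them. The vectors $p^4$ and $p^5$ block the harmful mixtures of the two kinds. The entries $-K$ make most other mixtures irrelevant.

Five coalitions are called *active*, and each has one or two *corners*:

- The pair $\{i,i+1\}$ has the corners $(x_i,x_{i+1})=(101,79)$ and $(x_i,x_{i+1})=(84,96)$.
- The triple $\{1,2,4\}$ has the corner $(x_1,x_2,x_4)=(201,201,1)$.
- The triple $\{2,3,5\}$ has the corner $(x_2,x_3,x_5)=(201,201,1)$.

Extend each corner to $N$ by giving $-2K$ to the remaining players. For $S\ne N$, the *generators* of $S$ are the vector $-2K\mathbf 1$ and the corners of the active coalitions contained in $S$. The generators of $N$ are all the corners and all the test vectors. Let $V(S)$ be the cch of the generators of $S$, restricted to $S$. Thus,

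$$V(\{i,i+1\})=\{x\mid x_i\le101,\ x_{i+1}\le96,\ x_i+x_{i+1}\le180\},$$

and the consequences of an active triple are the vectors below its corner. Any two active coalitions intersect. Hence, of two disjoint coalitions, one has $-2K\mathbf 1$ as its only generator, and superadditivity follows. So $\mathcal G=\langle N,V\rangle$ is regular and polyhedral.

Let $\langle N,V'\rangle$ be $\varepsilon$-close to $\mathcal G$, and assume that $W$ is an $\varepsilon$-stable set for it. From now on, effectiveness refers to $V'$. Note that $x$ is effective for $S$ whenever $x_S+\varepsilon\mathbf 1\in V(S)$.

For a test vector $t$, the set $\{y\in V'(N)\mid y\ge t-\varepsilon\mathbf 1\}$ is non-empty and compact, and its elements are individually rational. A maximizer of $y(N)$ on this set is therefore an imputation. By condition 2 of Definition 3.3, there are $z\in W$ and a coalition $S$ such that $z$ is effective for $S$ and $z_S\ge t_S-\delta\mathbf 1$. We say that $z$ *answers $t$ through $S$*.

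The following claims are proved in the Appendix.

**Claim A.** *A test vector can be answered only through an active coalition or through $N$.*

**Claim B.** *Let $x\in V'(N)$ and $J\subseteq N$, with $x_j\ge-1$ for each $j\in J$. Then $x_J\le y_J+\delta\mathbf 1$ for some convex combination $y$ of those generators of $N$ that are non-negative on $J$.*

**Claim C.** *If $x\in W$ and $x_1,x_2,x_3<200-2\delta$, then $x_4,x_5\ge-2\delta$.*

**Claim D.** *For each $x\in W$ and each $i$, we have $x_i\ge65-2\delta$ or $x_{i+1}\ge95-2\delta$.*

**Claim E.** *Let $x\in W$ be effective for $\{i,i+1\}$, with $x_i\ge70-\delta$, $x_{i+1}\ge-\delta$, and $x_{i+2}\ge0$. Then $x_1+x_2+x_3\le170+3\delta$ and $x_{i+2}\le100+\delta$.*

Define

$$E_i=\{x\in W\mid x\text{ is effective for }\{i,i+1\},\ \ x_i\ge95-2\delta,\ \ x_{i+1}\ge65-2\delta\}.$$

*The sets $E_i$ and $E_{i+1}$ are not both non-empty.* Let $x\in E_i$. Effectiveness gives $x_i+x_{i+1}\le180+\delta$, so $x_{i+1}<86$. Moreover, either $x_{i+2}<0$, or Claim E gives $x_{i+2}\le10+7\delta$. Hence any $z\in E_{i+1}$ exceeds $x$ by more than $\varepsilon$ on both $i+1$ and $i+2$, which violates condition 1.

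*The sets $E_i$ and $E_{i+1}$ are not both empty.* Let $z$ answer $r^i$ through $S$. The coalition $S$ is not an active triple, since these cannot give $2-\delta$ to player 4 or 5. It is not $\{i+2,i\}$, which cannot give $100-\delta$ to player $i$. By Claim A, three cases remain.

- If $S=\{i,i+1\}$, then $z\in E_i$.

- If $S=N$, apply Claim B with $J=N$. The only non-negative generators are $r^1,r^2,r^3$. So $z_i\le100+\delta$ and $z_1+z_2+z_3\le170+3\delta$. Since $z\ge r^i-\delta\mathbf 1$, we get $z_{i+1}\le70+5\delta$. Thus $z$ is effective for $\{i,i+1\}$, and $z\in E_i$.

- If $S=\{i+1,i+2\}$, then $z_{i+1}\ge70-\delta$ and $z_{i+2}\ge-\delta$.

  Suppose first that $z_i<65-2\delta$. Claim D at indices $i$ and $i+2$ gives $z_{i+1}\ge95-2\delta$ and $z_{i+2}\ge65-2\delta$. So $z\in E_{i+1}$.

  Suppose instead that $z_i\ge65-2\delta$. Claim E at index $i+1$ gives $z_1+z_2+z_3\le170+3\delta$ and $z_i\le100+\delta$. Then $z_{i+2}\le35+6\delta$, so Claim D at index $i+2$ gives $z_i\ge95-2\delta$. Consequently $z_{i+1}\le75+6\delta$. Thus $z$ is effective for $\{i,i+1\}$, and $z\in E_i$.

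Once again, exactly one of $E_i$ and $E_{i+1}$ is empty for each $i$, which is impossible. □

Call a game *smooth and non-levelled* if the boundary of each $V(S)$ is a smooth hypersurface whose outer normals are strictly positive.

**Corollary 3.5.** *There is a regular, smooth, and non-levelled game with five players that has no stable set.*

*Proof.* Take $\mathcal G$ and $\varepsilon$ from Theorem 3.4, and let $\eta=\varepsilon/5$. Describe $V(S)$ by inequalities $f_h(x)\le b_h$, for $1\le h\le m$, where each linear form $f_h$ has non-negative coefficients summing to 1. Include among them a valid upper bound on each single coordinate. For a positive $\beta\ge(\ln m)/\eta$, let

$$V'(S)=\Big\{x\ \Big|\ \sum_{h=1}^m\exp\big(\beta\,(f_h(x)-b_h-|S|\eta)\big)\le1\Big\}.$$

The function on the left is smooth and convex, and its gradient is strictly positive. Moreover,

$$V(S)+(|S|-1)\eta\mathbf 1\ \subseteq\ V'(S)\ \subseteq\ V(S)+|S|\eta\mathbf 1.$$

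These inclusions show that the new game is $\varepsilon$-close to $\mathcal G$. They also show that it is superadditive, because $\max\{|S|,|T|\}\le|S\cup T|-1$ for disjoint non-empty $S$ and $T$. □

### 3.3 Coalition Structures

The games above use a separate set of constraints for each coalition. We now turn to a single system of constraints imposed on a TU game. The oldest case is a *coalition structure* (Aumann & Drèze, 1974), that is, a partition of the players in which each block must distribute exactly its own worth. The next construction adapts the cyclic part of Lucas's game.

**Theorem 3.6.** *There is a superadditive TU game with six players, and a partition into three pairs whose worths sum to $v(N)$, such that the game with this coalition structure has no stable set.*

*Proof.* The players are $a_i$ and $b_i$, for $i\in\{1,2,3\}$. The worth function is generated by the pairs $\{a_i,b_i\}$ and $\{b_i,a_{i+1}\}$, of weight 1 each, and by $A=\{a_1,a_2,a_3\}$, of weight 3. Hence $v(N)=3$. The blocks are the pairs $\{a_i,b_i\}$. Imputations correspond to the points $u\in[0,1]^3$, where $b_i$ gets $u_i$ and $a_i$ gets $1-u_i$.

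Blocks cannot dominate. By Lemma 2.3, $u$ dominates $u'$ exactly in the following cases:

- via $A$, if $u_i<u'_i$ for all $i$;
- via $\{b_i,a_{i+1}\}$, if $u'_i<u_i\le u_{i+1}<u'_{i+1}$.

Assume that $W$ is a stable set. The origin is undominated, so it belongs to $W$. Hence every point of $W$ has a zero coordinate. Let

$$E_i=\{u\in W\mid 0<u_i\le u_{i+1}\},$$

and note that $u_{i+2}=0$ on $E_i$. Call $i$ *live* if $E_i$ contains points with $u_{i+1}$ arbitrarily small.

Suppose that $i$ is live. Any $u'\in E_{i+1}$ has $u'_i=0<u'_{i+1}$, so it would be dominated by a point of $E_i$. Hence $E_{i+1}=\varnothing$, and $i+1$ is not live.

Suppose that $i$ is not live. For $s\in(0,1]$, consider the point $u'$ with $u'_i=0$ and $u'_{i+1}=u'_{i+2}=s$. By the list above, it can be dominated only via $\{b_i,a_{i+1}\}$, by a point with $0<u_i\le u_{i+1}<s$. For all small $s$, no such point lies in $W$. Hence $u'\in E_{i+1}$ for all small $s$, and $i+1$ is live.

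So exactly one of $i$ and $i+1$ is live for each $i$, which is impossible. □

## 4. Complexity Analysis

Deng and Papadimitriou (1994) raised the question of how hard it is to decide whether a game has a stable set. We answer it for constrained games with indivisible payoffs.

### 4.1 Setup and Problem Analyzed

We adopt the setting of Greco et al. (2010). The input consists of a list of players, a worth function computable in polynomial time, and a system $\mathtt{LC}$ that may use auxiliary variables. We assume that all player variables are integer, as in Example 1.1, and we consider the following problem:

- STABLESET-EXISTENCE: Does the constrained game have a stable set?

Figure 1 compares our result with the known ones. Since $\mathbf{NP}\ne\mathbf{NEXP}$, the problem lies outside $\mathbf{NP}$ without any unproved assumption.

| Existence problem | Complexity | Source |
|---|---|---|
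| Core | $\mathbf\Sigma_2^P$-complete | Greco et al. (2010) |
| Bargaining set | $\mathbf\Sigma_3^P$-complete | Greco et al. (2010) |
| Stable set (integer payoffs) | **NEXP**-complete | Theorems 4.1 and 4.2 |

Figure 1: Existence Problems for Constrained Games.

### 4.2 Hardness Result

The gadgets below follow the proof by Chvátal (1973) that finding a kernel in a digraph is **NP**-hard. The additional task is to realize them with four payoff coordinates.

**Theorem 4.1.** STABLESET-EXISTENCE *is* **NEXP***-hard, even for four players and superadditive worth functions.*

*Proof.* We reduce from SUCCINCT 3SAT, which is **NEXP**-complete (Papadimitriou, 1994). An instance describes a 3CNF formula $\Phi$ with variables $0\le k<n$ and clauses $0\le j<m$. The numbers $n$ and $m$ are given in binary, and a circuit maps $j$ to the literals of clause $j$.

Let $L=2m+n+3$. For integer *labels* $0\le\alpha,\beta\le L$ and bits $\sigma,\tau$, put

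$$\langle\alpha,\sigma;\beta,\tau\rangle=\big(2\alpha+\sigma+1,\ \ 2(L-\alpha)+\sigma+1,\ \ 2\beta+\tau+1,\ \ 2(L-\beta)+\tau+1\big).$$

One such vector exceeds another on both players 1 and 2 exactly when they have the same label $\alpha$, the first has $\sigma=1$, and the second has $\sigma=0$. The same holds for players 3 and 4, with $\beta$ and $\tau$.

Let $\ell_k=2m+3+k$, $\alpha_j=2j$, and $\beta_j=2(m-j)$. Let $Y$ consist of the following vectors:

- for each variable $k$, the vectors $T_k=\langle\ell_k,1;\ell_k,0\rangle$ and $F_k=\langle\ell_k,0;\ell_k,1\rangle$;
- for each clause $j$, the vectors $c_j^1=\langle\alpha_j,1;\beta_j,0\rangle$, $c_j^2=\langle\alpha_j,0;\beta_j+1,1\rangle$, and $c_j^3=\langle\alpha_j+1,0;\beta_j+1,0\rangle$;
- $P_{jk}=\langle\alpha_j+1,1;\ell_k,0\rangle$, if $k$ occurs positively in clause $j$;
- $Q_{jk}=\langle\ell_k,0;\beta_j,1\rangle$, if $k$ occurs negatively in clause $j$.

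The set $Y$ is the range of a polynomial-size Boolean circuit. Its input names a type of vector and the relevant indices, and invalid inputs are mapped to $T_0$. Encode each gate by linear inequalities over 0/1 variables, and equate each integer variable $x_i$ with the number represented by its output bits. This gives, in polynomial time, a system $\mathtt{LC}$ whose solutions project exactly onto $Y$.

The worth function is generated by $\{1,2\}$ and $\{3,4\}$, of weight $2L+4$ each, and by $\{1,3\}$, of weight $4m+6$. Every vector of $Y$ is positive and satisfies $x_1+x_2\le2L+4$ and $x_3+x_4\le2L+4$. In particular, $V(N)=Y$. Comparing labels gives the following complete lists of dominations:

- via $\{1,2\}$: $\ T_k\to F_k$, $\ T_k\to Q_{jk}$, $\ P_{jk}\to c_j^3$, $\ c_j^1\to c_j^2$;
- via $\{3,4\}$: $\ F_k\to T_k$, $\ F_k\to P_{jk}$, $\ Q_{jk}\to c_j^1$, $\ c_j^2\to c_j^3$.

No arrow occurs in both lists, so no vector of $Y$ exceeds another in all four coordinates. Singletons have worth 0. Hence the imputations are exactly the vectors of $Y$.

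Consider now $\{1,3\}$. A vector with a label $\ell_k$ has $x_1+x_3>4m+6$. So it neither dominates nor is dominated via this pair. The values $(x_1,x_3)$ of $c_j^1$, $c_j^2$, and $c_j^3$ are obtained by adding $(2,1)$, $(1,4)$, and $(3,3)$, respectively, to $(4j,4(m-j))$. These vectors are effective for $\{1,3\}$, and the only dominations among them via this pair are $c_j^3\to c_j^1$. By Lemma 2.3, there are no further dominations.

A stable set $W$ contains exactly one of $T_k$ and $F_k$ for each $k$, and so it defines a truth assignment. It contains $P_{jk}$ or $Q_{jk}$ exactly when the corresponding literal is true. If clause $j$ had no true literal, the cycle $c_j^1\to c_j^2\to c_j^3\to c_j^1$ would not be dominated from outside by any element of $W$, which is impossible. So $\Phi$ is satisfiable.

Conversely, given a satisfying assignment, select the vectors for variables and literals as just described. For each clause $j$, add $c_j^2$ if some $Q_{jk}$ is selected. Otherwise, some $P_{jk}$ is selected, and we add $c_j^1$. By the lists above, the result is a stable set. □

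### 4.3 Membership Result

**Theorem 4.2.** STABLESET-EXISTENCE *is in* **NEXP**.

*Proof.* Let $x$ be an imputation. If $V(\{i\})$ is empty, then $x_i>v(\{i\})$. Otherwise, $x_i\ge\max V(\{i\})$. This maximum is the optimum of a feasible and bounded mixed-integer program, so it has polynomially many bits (Nemhauser & Wolsey, 1988). Together with $x(N)\le v(N)$, these bounds confine the imputations to an integer box with exponentially many points.

Deciding whether a vector is an imputation is in $\mathbf D^P$ (Greco et al., 2010, Lemma 5.6). So all imputations, and the domination relation among them, can be listed in exponential time. It remains to guess a subset and to check Definition 2.1. □

## 5. Discussion and Conclusion

We have determined the least number of players for which stable sets may fail to exist in the model of Aumann and Peleg. It is four, even for constant-sum games. With one more player, the failure withstands perturbation, smoothing, and approximation. In the framework of constrained games, existence can be destroyed by three linear equations, and with integer payoffs it is provably intractable to decide.

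The earlier NTU counterexample by Stearns (1965) appeared in a conference report, which we know only through the secondary literature (see Aumann, 1967, and Lucas, 1992, for surveys of the area). None of our proofs depends on it.

Our results do not settle the corresponding questions for unconstrained TU games. We do not improve on the ten players of Lucas's example in that setting. Nor do we decide whether every constant-sum TU game has a stable set, which was the original question of von Neumann and Morgenstern. Our constructions start from outcomes that are undominated, or nearly so. An essential constant-sum TU game has an empty core, and although games with an empty core and no stable set are known (Lucas & Rabie, 1982), a different starting point seems to be needed.

Three narrower questions also remain. We do not know whether five players can be replaced by four in Theorem 3.4, or whether six is optimal in Theorem 3.6. We also do not know the complexity of STABLESET-EXISTENCE for three players.

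## Appendix A. Proofs of Claims in Section 3

We use the notation of the proof of Theorem 3.4.

**Claim A.** *A test vector can be answered only through an active coalition or through $N$.*

*Proof.* Let $S\ne N$ be inactive. Each generator of $S$ has an entry $-2K$ within $S$, and its other entries are at most 201. So $z(S)\le-2K+603+4\varepsilon$ whenever $z$ is effective for $S$. On the other hand, $t(S)\ge-K$ for each test vector $t$. Hence $z_S\ge t_S-\delta\mathbf 1$ is impossible. □

**Claim B.** *Let $x\in V'(N)$ and $J\subseteq N$, with $x_j\ge-1$ for each $j\in J$. Then $x_J\le y_J+\delta\mathbf 1$ for some convex combination $y$ of those generators of $N$ that are non-negative on $J$.*

*Proof.* We have $x\le\sum_g\lambda_g\,g+\varepsilon\mathbf 1$ for a convex combination of the generators of $N$. Each entry of a generator either lies in $[0,202]$ or is at most $-K$. For $j\in J$, let $\Lambda_j$ be the total weight of the generators that are negative at $j$. Then $-1\le202-K\Lambda_j+\varepsilon$, so $\Lambda_j\le204/K$.

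Hence the generators that are negative somewhere on $J$ have total weight $\Lambda\le1020/K$. Let $y$ be the normalized combination of the remaining ones. For $j\in J$, we have $y_j\ge0$, and therefore

$$x_j\le(1-\Lambda)y_j+202\Lambda+\varepsilon\le y_j+\delta.\qquad\square$$

**Claim C.** *If $x\in W$ and $x_1,x_2,x_3<200-2\delta$, then $x_4,x_5\ge-2\delta$.*

*Proof.* Let $z$ answer $p^4$ through $S$, and let $T=\{1,2,4\}$. Each active pair contains player 1 or 2 and cannot give her $200-\delta$. The triple $\{2,3,5\}$ cannot give $2-\delta$ to player 5. So $S=T$ or $S=N$.

If $S=N$, apply Claim B with $J=\{1,2,4,5\}$. The generators non-negative on $J$ are $p^4$ and the vectors $r^i$. Let $\lambda$ be the total weight of the latter in $y$. Then $200-\delta\le z_1\le200-100\lambda+\delta$, so $\lambda\le\delta/50$. Hence $z_1,z_2\le200+\delta$ and $z_4\le2\lambda+\delta\le2\delta$. Thus $z$ is effective for $T$ in this case as well.

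In both cases, $z_T\ge(200,200,0)-\delta\mathbf 1$. By condition 1 of Definition 3.3, some $j\in T$ has $x_j\ge z_j-\varepsilon$. By our hypothesis, this must be $j=4$, so $x_4\ge-2\delta$.

The bound on $x_5$ follows from the same argument for $p^5$, after exchanging players 1 and 3 and players 4 and 5. □

**Claim D.** *For each $x\in W$ and each $i$, we have $x_i\ge65-2\delta$ or $x_{i+1}\ge95-2\delta$.*

*Proof.* Let $k=i+2$, so that $(q^k_i,q^k_{i+1},q^k_k)=(65,95,202)$. Let $z$ answer $q^k$ through $S$. No active coalition containing $k$ can give her $202-\delta$. An active triple avoiding $k$ is $\{2,3,5\}$ when $k=1$, or $\{1,2,4\}$ when $k=3$. These are excluded because $q^1_5=q^3_4=2$. So $S=\{i,i+1\}$ or $S=N$.

If $S=N$, apply Claim B with $J=\{1,2,3\}$. The generators non-negative on $J$ are $r^1,r^2,r^3,q^1,q^2,q^3$, and all of them except $q^k$ give player $k$ at most 100. Let $\lambda$ be the total weight in $y$ of those other than $q^k$. Then $202-\delta\le202-102\lambda+\delta$, so $\lambda\le\delta/51$. Hence $z_i\le65+5\delta$ and $z_{i+1}\le95+5\delta$. Thus $z$ is effective for $\{i,i+1\}$ in this case as well.

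In both cases, $z_i\ge65-\delta$ and $z_{i+1}\ge95-\delta$. The claim follows from condition 1 of Definition 3.3. □

**Claim E.** *Let $x\in W$ be effective for $\{i,i+1\}$, with $x_i\ge70-\delta$, $x_{i+1}\ge-\delta$, and $x_{i+2}\ge0$. Then $x_1+x_2+x_3\le170+3\delta$ and $x_{i+2}\le100+\delta$.*

*Proof.* The form $y_i+2y_{i+2}$ equals 392 at $q^i$, 225 at $q^{i+1}$, and 469 at $q^{i+2}$. It is at most 300 at $r^1,r^2,r^3$. By Claim B with $J=\{1,2,3\}$, we get $x_i+2x_{i+2}\le469+3\delta$. Hence $x_{i+2}\le199.5+2\delta<200-2\delta$. Effectiveness gives $x_i,x_{i+1}\le101+\varepsilon$. So Claim C yields $x_4,x_5\ge-2\delta$.

Claim B now applies with $J=N$, and it shows that $x\le y+\delta\mathbf 1$ for a convex combination $y$ of $r^1,r^2,r^3$. Such a vector has $y_1+y_2+y_3=170$ and $y_{i+2}\le100$. □
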